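\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\feq}{f^{\rm eq}}
\newcommand{\fce}{f^{\rm CE}}
\newcommand{\C}{\mathcal C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bs}{\mathbf s}
\newcommand{\dtj}{\mathrm d_t^j}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We determine when a lattice Boltzmann scheme can have both an H-theorem and the exact fluxes of the barotropic Euler equations. In dimension at least two, a finite velocity set with these properties exists if and only if the pressure is a polynomial function of the enthalpy. The same condition is necessary for weighted $\ell^2$ stability on an open set of states, whatever the moments, the relaxation parameters and the relative velocity. The isothermal law is thus excluded on every lattice, but it is a limit of admissible laws on arbitrarily large ranges of Mach numbers. The shallow water law is realized by an explicit $D_2Q_{25}$ equilibrium. For the admissible laws, we build schemes with relative velocities whose second order equivalent equations are exactly the compressible Navier--Stokes equations. They are stable for all viscosities, zero included. They converge at second order to smooth solutions at finite Mach number, uniformly as the viscosities vanish.
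\end{abstract}

\title[Galilean invariant and stable lattice Boltzmann schemes]{Galilean invariant lattice Boltzmann schemes\\ that are stable at all viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The lattice Boltzmann method has two well known weaknesses. Its equivalent equations contain errors that break Galilean invariance, and it loses stability when the viscosity is small. The multiple relaxation times method \cite{LL} and the cascaded method \cite{Geier} were designed to reduce them. Dubois, F\'evrier and Graille \cite{DFG} unified these methods as schemes with relative velocities, derived their equivalent equations, and left their stability open. Their later computations \cite{DFG2} show that a moving frame can help, but that the stable range still shrinks with the viscosities. For the cascaded $D_2Q_9$ scheme, the largest stable velocity falls from $0.42$ to $0.17$ lattice units when the relaxation parameters go from $1$ to $2-2^{-7}$.

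Two tools give stability independently of the viscosity. The first is a weighted $\ell^2$ norm that the relaxation does not increase \cite{BYK,JYong}. It is available for the usual schemes linearized at rest, and it leads to convergence in the incompressible limit \cite{JYang}. The second is an H-theorem. The entropic equilibria of \cite{KFO,Bog,CK} have the Euler fluxes only up to some order in the Mach number. Similarly, the unconditional linear stability reported in \cite{HK} requires a pressure that depends on the velocity. Yong and Luo \cite{YL} proved that the usual athermal polynomial equilibria have no H-theorem, and Dubois \cite{Dub} found an obstruction for shallow water with three velocities. An entropy compatible with exact Galilean invariance is called \emph{perfect}. The review of Succi, Karlin and Chen \cite[Section V.B]{SKC} states that none is known on a lattice and that ``most probably there is none''. Vectorial schemes avoid the question by using one distribution for each conserved quantity \cite{Bou,GHH,BHN,WA}. The momentum is then no longer the first moment of the particle distribution.

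This paper settles the question for barotropic fluids, within the original framework of a single distribution. A perfect entropy exists on some finite velocity set if and only if the pressure is a polynomial in the enthalpy. The expectation of \cite{SKC} is therefore correct for the isothermal law, and false for the laws $p=\rho^{n/(n-1)}$, $n\geq2$. Moreover, weighted stability on an open set of states is equivalent to a perfect entropy, so the classification covers both tools. For the admissible laws, a relaxation in the frame of the fluid gives the exact Navier--Stokes stress. We prove stability and nonlinear convergence at finite Mach number, with no lower bound on the viscosities.

The first part describes the schemes and gives a two-dimensional example. The second part contains the classification (Theorems \ref{th:nec}, \ref{th:suf} and \ref{th:mach}). The third part proves stability and convergence (Theorems \ref{th:stab} and \ref{th:conv}). The longer proofs are in the appendices.

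\section{Description of the schemes}

\subsection{The usual framework}

Let $d\geq2$ and let $\mathcal V=\{v_0,\dots,v_{q-1}\}\subset\lambda\Z^d$. We work on a Cartesian lattice of mesh size $\Delta x$ in the unit torus, with the acoustic time step $\Delta=\Delta x/\lambda$. The \emph{state} of $f\in\R^q$ is
\[
U=(\rho,\rho u)=\sum_j(1,v_j)f_j,
\]
and $N\subset\R^q$ is the space of vectors with zero state. We write $\xi_j=v_j-u$. One time step consists of a local relaxation $\C$ and a transport:
\begin{equation}\label{eq:scheme}
f_j(x+v_j\Delta,t+\Delta)=\C_j\big(f(x,t)\big).
\end{equation}

The pressure $p(\rho)$ is smooth on an interval of positive densities, with $c^2=p'>0$. The enthalpy $h$ is defined up to a constant by $h'=c^2/\rho$. We denote by $P$ the pressure as a function of the enthalpy, so that
\[
P(h)=p,\qquad P'(h)=\rho,\qquad P''(h)=\rho/c^2>0 .
\]
The isothermal law $p=\rho$ corresponds to $P=e^h$, and $p=\rho^{n/(n-1)}$ to a multiple of $h^n$. The entropy variables are $(a,u)$, with $a=h-|u|^2/2$. We set
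\[
y_j=a+u\cdot v_j .
\]

\begin{definition}
An \emph{exact equilibrium} on an open set $\Omega$ of states is a smooth map $\feq:\Omega\to\R^q$ such that
\begin{equation}\label{eq:exact}
\sum_j\feq_j=\rho,\qquad \sum_jv_j\feq_j=\rho u,\qquad \sum_jv_j\otimes v_j\,\feq_j=\rho u\otimes u+pI .
\end{equation}
\end{definition}

Let $T_U$ be the tangent space to the manifold of equilibria at $\feq(U)$. Differentiating \eqref{eq:exact} gives
\begin{equation}\label{eq:tangent}
\sum_j{\rm d}\feq_j={\rm d}\rho,\qquad \sum_j\xi_j\,{\rm d}\feq_j=\rho\,{\rm d}u,\qquad
\sum_j\xi_j\otimes\xi_j\,{\rm d}\feq_j=c^2\,{\rm d}\rho\;I .
\end{equation}

By a \emph{relaxation} we mean a $C^1$ map $\C$ that preserves the state and fixes the equilibria, and whose Jacobian $L_U$ at $\feq(U)$ fixes no vector outside $T_U$. This includes the schemes with relative velocities \cite{DFG},
\begin{equation}\label{eq:rel}
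\C(f)=f-M(\tilde u)^{-1}\operatorname{diag}(s_k)\,M(\tilde u)\big(f-\feq(U)\big),\qquad M(\tilde u)_{kj}=Q_k(v_j-\tilde u).
\end{equation}
Here $Q_0,\dots,Q_d$ are $1,X_1,\dots,X_d$, the matrix $M(\tilde u)$ is invertible, and $s_k\neq0$ for $k>d$. The velocity $\tilde u$, the other polynomials and the parameters $s_k$ may depend on the state.

For $w\in(0,\infty)^q$, we set $(f,f')_w=\sum_jf_jf'_j/w_j$, with norm $|\cdot|_w$. The transport preserves $\sum_x|f(x)|_w^2$. It also preserves $\sum_xH(f(x))$ whenever $H$ is a sum of functions of the individual $f_j$. This motivates the following two notions.

\begin{definition}
A relaxation is \emph{weighted stable} at $U$ if there is $w\in(0,\infty)^q$ such that $|L_Uf|_w\leq|f|_w$ for all $f$.

A \emph{perfect entropy} for an exact equilibrium is a function $H(f)=\sum_jH_j(f_j)$, with $H_j$ smooth on an open interval and $H_j''>0$, such that $\feq(U)$ minimizes $H$ among the vectors of state $U$.
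\end{definition}

\subsection{Presentation of the entropic schemes with relative velocities}\label{sec:schemes}

\begin{definition}
An exact equilibrium on $\Omega$ is \emph{entropic} if
\begin{equation}\label{eq:ridge}
\feq_j=g_j(y_j),\qquad 0\leq j\leq q-1,
\end{equation}
where $g_j$ is smooth and $g_j'>0$ on a compact interval containing $y_j(\Omega)$.
\end{definition}

The dual form \eqref{eq:ridge} comes from the theory of kinetic entropies \cite{Bou,Dub}. Its existence is the subject of Section \ref{sec:class}. Assume it for now, and set $w_j=g_j'(y_j)$. Then
\begin{equation}\label{eq:dfeq}
{\rm d}\feq_j=w_j\,{\rm d}y_j=w_j({\rm d}h+\xi_j\cdot{\rm d}u),
\end{equation}
and \eqref{eq:tangent} yields
\begin{equation}\label{eq:wmom}
\sum_jw_j=\frac\rho{c^2},\quad \sum_jw_j\xi_j=0,\quad \sum_jw_j\xi_j^{\otimes2}=\rho I,\quad \sum_jw_j\xi_j^{\otimes3}=0 .
\end{equation}

To define the schemes for all data, we extend each $g_j$ to a smooth increasing function on $\R$ that is affine near $\pm\infty$. Then $0<w_-\leq g_j'\leq w_+$ for some constants $w_\pm$. We define $H_j$ by $H_j'=g_j^{-1}$, and $H=\sum_jH_j$. The derivatives of $H_j$ of order at least two are bounded, and $1/w_+\leq H_j''\leq1/w_-$.

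The map $(a,b)\mapsto\sum_j(1,v_j)g_j(a+b\cdot v_j)$ is the gradient of a uniformly convex function. It is therefore a diffeomorphism of $\R^{1+d}$ with a Lipschitz inverse. This defines $\feq_j=g_j(a+b\cdot v_j)$ and $w_j=g_j'(a+b\cdot v_j)$ for every $U\in\R^{1+d}$. Exactness is claimed only on $\Omega$. For every $U$, the space $T_U$ consists of the vectors $(w_j\varphi(v_j))_j$ with $\varphi$ affine. It is the orthogonal complement of $N$ for $(\cdot,\cdot)_w$.

The usual parameters $\sigma_k=1/s_k-1/2$ are replaced by an operator $\bsig:N\to N$. It depends smoothly on $w$, and it is self-adjoint and nonnegative for $(\cdot,\cdot)_w$. The value $\bsig=0$ is allowed. We set $\bs=(\bsig+\frac12)^{-1}$. The \emph{explicit relaxation} is
\begin{equation}\label{eq:explicit}
\C(f)=f-\bs\big(f-\feq(U)\big).
\end{equation}
It has the form \eqref{eq:rel} with $\tilde u=u$ and $s_k\in(0,2]$. To see this, write an orthonormal basis of eigenvectors of $\bsig$ as $(w_jQ_k(\xi_j))_j$, $k>d$. Unlike in \cite{DFG}, these polynomials and parameters may depend on the local state. A constant scalar $\bsig$ gives the BGK scheme.

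The \emph{implicit relaxation} is $\C(f)=f+\delta$, where $\delta\in N$ solves
\begin{equation}\label{eq:implicit}
\sum_jz_j(f_j,f_j+\delta_j)\,\delta'_j+(\bsig\delta,\delta')_w=0\qquad\text{for all }\delta'\in N,
\end{equation}
with
\[
z_j(\alpha,\beta)=\int_0^1H_j'\big(\alpha+\vartheta(\beta-\alpha)\big)\,{\rm d}\vartheta .
\]
This equation is local in space, and $w$ and $\bsig$ are evaluated at the state of $f$. The mean value $z_j$ is the discrete gradient used in entropy conservative schemes \cite{Tad}. For other relaxations that control an entropy, see \cite{SKC,GHH,BHN}.

Let $\Phi_j$ be the value at $v_j$ of $v\otimes v$ minus its orthogonal projection, for the weights $w$, on the affine functions. By \eqref{eq:wmom},
\[
\Phi_j=\xi_j\otimes\xi_j-c^2I\qquad\text{for }U\in\Omega .
\]
For a symmetric matrix $X$, the vector $w\Phi{:}X=(w_j\Phi_j{:}X)_j$ belongs to $N$. Let $Du$ be the symmetric gradient of $u$, and set
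\begin{equation}\label{eq:tau}
\theta=w\Phi{:}Du,\qquad \tau=\sum_j(\bsig\theta)_j\,\Phi_j .
\end{equation}
Theorem \ref{th:conv} shows that both schemes approximate, to second order, the system
\begin{equation}\label{eq:NS}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\Delta\,\dv\tau .
\end{equation}

We now choose $\bsig$ so that $\tau$ is exactly Newtonian. The idea of correcting the stress through a state-dependent collision matrix appears in \cite{Dellar,WA}. Assume that $\mathcal V$ lies in no quadric, which holds for all the sets constructed below. Then $\Gamma X=\sum_jw_j(\Phi_j{:}X)\Phi_j$ is positive definite on symmetric matrices. For $\mu,\zeta,\sigma_g\geq0$, define
\begin{gather}
AX=2\mu\big(X-\tfrac1d(\tr X)I\big)+\zeta(\tr X)I,\qquad E\delta=\Gamma^{-1}\sum_j\delta_j\Phi_j,\notag\\
\bsig\delta=w\Phi{:}\big(\Gamma^{-1}AE\delta\big)+\sigma_g\big(\delta-w\Phi{:}E\delta\big).\label{eq:newton}
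\end{gather}

\begin{proposition}\label{pr:newton}
{\rm Exact viscous stress.} The operator \eqref{eq:newton} is self-adjoint and nonnegative, and it gives $\tau=A\,Du$. Thus \eqref{eq:NS} is the compressible Navier--Stokes system with shear viscosity $\mu\Delta$ and bulk viscosity $\zeta\Delta$.
\end{proposition}

\begin{proof}
The map $\delta\mapsto w\Phi{:}E\delta$ is the orthogonal projection on the vectors $w\Phi{:}X$. If $\delta^\perp$ denotes the complementary part, then
\[
(\bsig\delta,\delta')_w=AE\delta:E\delta'+\sigma_g(\delta^\perp,\delta'^\perp)_w .
\]
This form is symmetric and nonnegative. Taking $\delta=\theta$ and $\delta'=w\Phi{:}X$ gives $\tau{:}X=A\,Du{:}X$ for every symmetric $X$.
\end{proof}

\subsection{Two-dimensional example: $D_2Q_{25}$}

Take $\lambda=1$ and the $25$ velocities $v\in\Z^2$ with $|v^1|+|v^2|\leq3$. Take
\[
P(h)=1+h+h^2/2,\qquad\text{that is}\qquad \rho=1+h,\quad p=(1+\rho^2)/2,\quad c^2=\rho .
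\]
This is the shallow water law, up to a constant in the pressure. The functions $g_j$ are invariant under the symmetries of the square and are given by
\begin{equation}\label{eq:table}
\begin{array}{c|l}
v_j&384\,g_j(y)\\\hline
(0,0)&56+56y-112y^2+\frac{256}3y^3-\frac{112}3y^4\\[2pt]
(1,0)&37+37y-7y^2-26y^3+19y^4\\[2pt]
(1,1)&26+26y+24y^2-8y^4\\[2pt]
(2,0)&4+4y+4y^2-4y^4\\[2pt]
(2,1)&6+6y+3y^2+2y^3+y^4\\[2pt]
(3,0)&3+3y+y^2+\frac23y^3+\frac13y^4
\end{array}
\end{equation}

\begin{proposition}\label{pr:example}
{\rm An explicit perfect entropy.} The functions $\feq_j=g_j(\rho-1+u\cdot v_j-|u|^2/2)$ satisfy \eqref{eq:exact} identically. They form a positive entropic equilibrium on
\[
\Omega=\{|\rho-1|<1/10,\ |u|<2/5\}.
\]
\end{proposition}

The proof is in Appendix \ref{app:example}.

\section{Classification of the stable exact equilibria}\label{sec:class}

\subsection{Weighted stability and perfect entropies}

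\begin{proposition}\label{pr:equiv}
{\rm The two stability structures coincide.} For an exact equilibrium on $\Omega$, the following properties are equivalent.
\begin{enumerate}
\item[(i)] Some relaxation is weighted stable at every state of $\Omega$.
\item[(ii)] Every state has a neighbourhood on which there is a perfect entropy.
\item[(iii)] Every state has a neighbourhood on which the equilibrium is entropic.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (iii) and set $H_j'=g_j^{-1}$. Then $H_j'(\feq_j)=y_j$ is affine in $v_j$. This is the Lagrange condition of a convex minimization problem, so (ii) holds.

Assume (ii). The numbers $H_j'(\feq_j)$ are affine in $v_j$, and so are their derivatives with respect to $U$. Hence $T_U$ is orthogonal to $N$ for the weights $w_j=1/H_j''(\feq_j)$. The Jacobian of the relaxation $f\mapsto\feq(U)$ is then an orthogonal projection, and (i) holds.

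Assume (i), and fix $U$ and a corresponding $w$. For every affine $\varphi$, conservation means that the adjoint of $L_U$ fixes the vector $(w_j\varphi(v_j))_j$. A contraction and its adjoint have the same fixed vectors, so this vector lies in $T_U$. The first and third relations of \eqref{eq:tangent} then give
\[
\sum_jw_j(\xi_j\otimes\xi_j-c^2I)\varphi(v_j)=0\qquad\text{for every affine }\varphi .
\]
Rescale $w$ so that $\sum_jw_j=\rho/c^2$, and let $m=\sum_jw_j\xi_j$. We obtain
\[
\sum_jw_j\xi_j\otimes\xi_j=\rho I,\qquad \sum_jw_j\xi_j^\alpha\xi_j^\beta\xi_j^\gamma=c^2\delta_{\alpha\beta}\,m^\gamma .
\]
The last sum is symmetric in $\alpha,\beta,\gamma$. Since $d\geq2$, we may take $\alpha=\beta\neq\gamma$, which gives $m=0$. Thus \eqref{eq:wmom} holds.

For $(\dot h,\dot u)\in\R^{1+d}$, the tangent vector $(w_j(\dot h+\xi_j\cdot\dot u))_j$ therefore corresponds to the variations ${\rm d}h=\dot h$ and ${\rm d}u=\dot u$. This proves \eqref{eq:dfeq} at every state. On a small ball in the variables $(a,u)$, the function $\feq_j$ is then constant on the level sets of $y_j$. It is a smooth function of $y_j$ with derivative $w_j>0$, which is (iii).
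\end{proof}

\begin{remark}
If $\mathcal V\subset\{-\lambda,0,\lambda\}^d$, then $(v_j^\alpha)^3=\lambda^2v_j^\alpha$, and \eqref{eq:wmom} forces $u^\alpha\big(\lambda^2-3c^2-(u^\alpha)^2\big)=0$. With the usual value $c^2=\lambda^2/3$, weighted stability is possible only at rest, for every choice of moments and relative velocity.
\end{remark}

\subsection{The necessary condition}

\begin{theorem}\label{th:nec}
{\rm The pressure is a polynomial in the enthalpy.} Let an exact equilibrium on a nonempty connected open set $\Omega$ have the properties of Proposition \ref{pr:equiv}. Then $P$ is a polynomial on $h(\Omega)$, of degree $n\geq2$. Moreover, for every unit vector $e$, the numbers $e\cdot v_j$ take at least $2n+3$ distinct values.
\end{theorem}

\begin{proof}
The proof does not use that $\mathcal V$ lies in a lattice, so we may assume that $e$ is the first coordinate vector. Locally,
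\[
\sum_jg_j(a+u\cdot v_j)=P'(a+|u|^2/2).
\]
We use a classical device for sums of ridge functions \cite{DS}. The commuting operators $\partial_{u^1}-v_j^1\partial_a$ each annihilate one term of the sum, so their product annihilates $P'(a+|u|^2/2)$. In the variables $(h,u)$ they read $\partial_{u^1}+(u^1-v_j^1)\partial_h$. Their product applied to $P'(h)$ is a polynomial in $u^1$ whose coefficients depend only on $h$. The coefficient of $(u^1)^q$ is $P^{(q+1)}(h)$, which must vanish. Hence $P$ is a polynomial on the interval $h(\Omega)$. Its degree $n$ is at least $2$ because $P''>0$.

Let $\chi_j=g_j^{(2n)}(y_j)$ at some state. In the variables $(a,u)$, the polynomials $\rho$ and $\rho u^1$ have degrees $2n-2$ and $2n-1$. Differentiating \eqref{eq:exact} $2n$ times gives
\begin{align*}
\sum_j\chi_j(v_j^1)^k&=\partial_a^{2n-k}\partial_{u^1}^k\rho=0\qquad(0\leq k\leq2n),\\
\sum_j\chi_j(v_j^1)^{2n+1}&=\partial_{u^1}^{2n}(\rho u^1)=0,\\
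\sum_j\chi_j(v_j^1)^{2n+2}&=\partial_{u^1}^{2n}\big(\rho(u^1)^2+p\big)=\frac{(2n+1)!}{2^nn!}\,P^{(n)}\neq0 .
\end{align*}
Suppose that the $v_j^1$ took at most $2n+2$ values. On these values, $X^{2n+2}$ would agree with a polynomial of lower degree, which contradicts the three relations.
\end{proof}

In particular, the isothermal law has no perfect entropy on any finite velocity set. Also, no pressure law has one if the velocity components lie in $\{0,\pm\lambda,\pm2\lambda\}$. The largest component $3\lambda$ in the example \eqref{eq:table} is therefore optimal among symmetric sets.

\subsection{The sufficient condition}

The next lemma reduces \eqref{eq:exact} to finitely many linear conditions. We denote by $\nabla^2$ the Laplacian in $v$.

\begin{lemma}\label{le:moments}
{\rm Moment conditions.} Let $P$ be a polynomial of degree $n$ and let $r\in\{2,3\}$. For a polynomial $\psi(v)$ of degree at most $k+r$, set
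\[
\ell_k(\psi)=\sum_{0\leq m\leq(k+r)/2}P^{(k+1-m)}(0)\,\frac{(\nabla^2)^m\psi(0)}{2^m\,m!}.
\]
Suppose that, for $0\leq k\leq2n+r-2$, the real numbers $\omega_{kj}$ satisfy
\begin{equation}\label{eq:cond}
\sum_j\omega_{kj}\psi(v_j)=\ell_k(\psi)\qquad\text{whenever }\deg\psi\leq k+r .
\end{equation}
Set $g_j(y)=\sum_k\omega_{kj}y^k/k!$. Then $\feq_j=g_j(y_j)$ satisfies \eqref{eq:exact} for all $(a,u)$, with $\rho=P'(h)$ and $p=P(h)$. If $r=3$, it also satisfies $\sum_j\xi_j^{\otimes3}\feq_j=0$.
\end{lemma}

\begin{proof}
For $k>2n+r-2$ we have $k+1-m>n$ in every term, so $\ell_k=0$. It is thus enough to prove, for $\deg\psi\leq r$, that
\begin{equation}\label{eq:gen}
\sum_{k\geq0}\frac1{k!}\,\ell_k\big(\psi(v)(a+u\cdot v)^k\big)=P'(h)\psi(u)+\tfrac12P(h)\nabla^2\psi(u).
\end{equation}
On both sides, each Taylor coefficient in $(a,u)$ is a fixed linear combination of finitely many numbers $P^{(i)}(0)$. By the Vandermonde determinant, it suffices to check \eqref{eq:gen} for $P=e^{\beta h}$ with $\beta>0$.

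Let $G$ be a centred Gaussian vector of covariance $I/\beta$. Then $\ell_k(\psi)=\beta^{k+1}\,\mathbb E\,\psi(G)$. The left side of \eqref{eq:gen} equals
\[
\beta\,\mathbb E\big[\psi(G)e^{\beta(a+u\cdot G)}\big]=\beta e^{\beta h}\,\mathbb E\,\psi(u+G)=e^{\beta h}\big(\beta\psi(u)+\tfrac12\nabla^2\psi(u)\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:suf}
{\rm Every polynomial law has a perfect entropy.} Let $P$ be a polynomial of degree $n$. Let $\rho_0$ be a density whose sound speed $c_0$ satisfies $d\,c_0^2<(n+1)^2\lambda^2$. Let $\mathcal V$ be any finite set containing
\[
\mathcal D=\Big\{v\in\lambda\Z^d:\ \sum_\alpha|v^\alpha|\leq(n+1)\lambda\Big\}.
\]
Then there is an entropic equilibrium on a neighbourhood of $(\rho_0,0)$. It can be taken positive if the additive constant in $p$ is chosen so that $p(\rho_0)=\rho_0c_0^2$.
\end{theorem}

\begin{proof}
Normalize $h(\rho_0)=0$ and apply Lemma \ref{le:moments} with $r=2$. Only polynomials $\psi$ of degree at most $2n+2$ occur in \eqref{eq:cond}. On them, $\partial_\alpha^2$ is a polynomial without constant term in the centred second difference of step $\lambda$ in the direction $\alpha$. A product of more than $n+1$ second differences annihilates these polynomials. A product of at most $n+1$ of them, evaluated at $0$, involves only points of $\mathcal D$. So \eqref{eq:cond} has a solution supported in $\mathcal D$ for every $k$.

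It remains to choose $\omega_{1j}=g_j'(0)$ positive. For $k=1$, condition \eqref{eq:cond} says that $\omega_{1j}/P''(0)$ has mass $1$, covariance $c_0^2I$, and vanishing moments of orders one and three. The mass at the origin has covariance $0$. The uniform measure on the $2d$ vertices of $\mathcal D$ has covariance $(n+1)^2\lambda^2I/d$. A convex combination of these two measures and of a small multiple of the uniform measure on $\mathcal D$ gives a solution that is positive on $\mathcal D$.

Since $n\geq2$, no nonzero polynomial of degree at most three vanishes on $\mathcal D$. We can therefore put small positive weights on $\mathcal V\setminus\mathcal D$ and restore the moments by a small change on $\mathcal D$. Then $g_j'>0$ near $0$ for all $j$. If $p(\rho_0)=\rho_0c_0^2$, we may take $\omega_{0j}=c_0^2\omega_{1j}$, so that $g_j(0)>0$.
\end{proof}

For shallow water, $\mathcal D$ has $25$ points in dimension two and $63$ in dimension three. The usual $D_2Q_{37}$ set contains it. With more velocities, the set of states can be made as large as desired.

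\begin{theorem}\label{th:mach}
{\rm Nearly isothermal laws at arbitrary Mach numbers.} Let $K$ be a compact set of states with $\rho>0$, and let $P_n(h)=\sum_{i=0}^nh^i/i!$. For every large enough $n$, there are $\lambda>0$, a finite set $\mathcal V\subset\lambda\Z^d$, and a positive entropic equilibrium for the law $P_n$ on a neighbourhood of $K$. It also satisfies $\sum_j\xi_j^{\otimes3}\feq_j=0$. As $n\to\infty$, the corresponding pressures converge to $p(\rho)=\rho$, with all their derivatives, on the densities of $K$.
\end{theorem}

The proof is in Appendix \ref{app:mach}.

\begin{remark}
For these equilibria, the plain BGK scheme is already Galilean invariant at second order. Differentiate $\sum_j\xi_j^{\otimes3}\feq_j=0$ with respect to $u$ at fixed $h$. This gives
\[
\sum_jw_j\xi_j^\alpha\xi_j^\beta\xi_j^\gamma\xi_j^\epsilon=p\,(\delta_{\alpha\beta}\delta_{\gamma\epsilon}+\delta_{\alpha\gamma}\delta_{\beta\epsilon}+\delta_{\alpha\epsilon}\delta_{\beta\gamma}).
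\]
A constant scalar $\bsig=\sigma$ then yields $\tau=\sigma\big(2p\,Du+(p-\rho c^2)(\dv u)I\big)$.
\end{remark}

\section{Stability and convergence uniform in the viscosities}

We fix an entropic equilibrium on $\Omega$, extended as in Section \ref{sec:schemes}, and we write $\|f\|^2=\Delta x^d\sum_x|f(x)|^2$. The constants depend on $\bsig$ only through upper bounds for finitely many of its derivatives on $[w_-,w_+]^q$, the derivative of order zero included. For \eqref{eq:newton}, they are thus uniform for $\mu,\zeta,\sigma_g$ in any bounded interval $[0,\sigma_{\max}]$.

\subsection{Stability}

The relative entropy
\[
H(f\,|\,F)=H(f)-H(F)-\nabla H(F)\cdot(f-F)
\]
lies between $|f-F|^2/(2w_+)$ and $|f-F|^2/(2w_-)$.

\begin{theorem}\label{th:stab}
{\rm Stability for all viscosities.} For every $\bsig\geq0$, the following statements hold.
\begin{enumerate}
\item[(i)] The implicit relaxation is well defined and smooth on $\R^q$.
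\item[(ii)] The explicit and implicit relaxations have the same Jacobian $L_U$, and it is a contraction for $|\cdot|_w$. The scheme linearized at any constant state therefore does not increase $\sum_x|f(x)|_w^2$.
\item[(iii)] The implicit relaxation satisfies the H-theorem
\[
H(f+\delta)-H(f)=-(\bsig\delta,\delta)_w\leq0 .
\]
For all initial data, all times, all meshes and every constant equilibrium $\bar f$,
\[
\|f(t)-\bar f\|\leq(w_+/w_-)^{1/2}\,\|f(0)-\bar f\| .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\partial_\beta z_j(\alpha,\beta)\geq1/(2w_+)$. Hence \eqref{eq:implicit} is the critical point equation of a uniformly convex function of $\delta\in N$. It has a unique solution, which is smooth by the implicit function theorem. The convexity constant does not depend on $\bsig$. This proves (i).

If $f=\feq(U)$, then $H_j'(f_j)$ is affine in $v_j$, so $\delta=0$. Thus $L_U$ is the identity on $T_U$. For a perturbation $e\in N$, the linearization of \eqref{eq:implicit} is $e+\delta/2+\bsig\delta=0$. So $L_U=I-\bs$ on $N$, as for \eqref{eq:explicit}. This operator is self-adjoint, with eigenvalues $(\sigma_k-\frac12)/(\sigma_k+\frac12)\in[-1,1)$, where the $\sigma_k$ are the eigenvalues of $\bsig$. Since $T_U$ is orthogonal to $N$, (ii) follows.

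Finally, $z_j(f_j,f_j+\delta_j)\delta_j=H_j(f_j+\delta_j)-H_j(f_j)$. Taking $\delta'=\delta$ in \eqref{eq:implicit} gives the H-theorem. Since $\nabla H(\bar f)\cdot\delta=0$, the relaxation does not increase $\sum_xH(f\,|\,\bar f)$, and the transport preserves it. This proves (iii).
\end{proof}

\subsection{Convergence}

The next lemma compares two relaxations. Its point is that the loss is of order $\Delta$ even when there is no dissipation.

\begin{lemma}\label{le:relative}
{\rm Relative entropy inequality.} Let $U$ range in a compact set, and let $|F-\feq(U)|\leq C_1\Delta$. For $\Delta$ small enough,
\begin{equation}\label{eq:relative}
H\big(\C(f)\,|\,\C(F)\big)\leq(1+C\Delta)\,H(f\,|\,F).
\end{equation}
This holds for all $f\in\R^q$ with the implicit relaxation, and for $|f-F|\leq\Delta$ with the explicit one.
\end{lemma}

The proof is in Appendix \ref{app:relative}.

\begin{theorem}\label{th:conv}
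{\rm Second order convergence at finite Mach number.} Let $0<T<T'$. Let $U$ be a smooth periodic solution of \eqref{eq:NS} on $[0,T']$, with values in a compact set $K\subset\Omega$. With $\theta$ as in \eqref{eq:tau}, set
\[
\fce=\feq(U)-\Delta\,(\bsig+\tfrac12)\,\theta .
\]
There are $C$ and $\Delta_0>0$, depending on $U$ only through $K$ and bounds on finitely many derivatives, such that the following statements hold for $\Delta\leq\Delta_0$ and all discrete times $t\leq T$.
\begin{enumerate}
\item[(i)] With the implicit relaxation and arbitrary initial data,
\[
\|f(t)-\fce(t)\|\leq C\big(\|f(0)-\fce(0)\|+\Delta^2\big).
\]
\item[(ii)] With the explicit relaxation, there are initial data of state $U(0)$, equal to $\fce(0)+\Oo(\Delta^2)$, for which
\[
\max_x|f(x,t)-\fce(x,t)|\leq C\Delta^2 .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:conv}. The state of $\fce$ is $U$, so the same bounds hold for the density and the momentum. With \eqref{eq:newton} and $\mu=\zeta=0$, the theorem gives second order convergence to every smooth solution of the compressible Euler equations with values in $\Omega$. For positive viscosities, $U$ depends on $\Delta$, and the estimate is uniform over any family of solutions with uniformly bounded derivatives.

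\section{Conclusion}

Exact Galilean invariance at the Navier--Stokes order is compatible with an H-theorem, and with stability at all viscosities, on a finite lattice. The obstruction for the usual schemes lies in the equilibrium, and no choice of relaxation frame removes it. A perfect entropy requires a pressure that is polynomial in the enthalpy, and at least seven velocity levels in each direction. For every such law, a suitable velocity set exists. A relaxation in the frame of the fluid then gives any shear and bulk viscosities, together with stability and convergence.

The negative result concerns weighted stability and perfect entropies. It does not say that the usual schemes are unstable in the sense of von Neumann at a given viscosity. The velocity sets of Theorem \ref{th:mach} are large, and the example \eqref{eq:table} has not been optimized or tested numerically. Boundaries and the conservation of energy are not treated here.

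\appendix

\section{Proof of Proposition \ref{pr:example}}\label{app:example}

We check \eqref{eq:cond} with $n=r=2$. By symmetry, only the monomials
\[
1,\quad X^2,\quad X^4,\quad X^2Y^2,\quad X^6,\quad X^4Y^2
\]
matter. Their sums over each class of velocities are given in the following table. Its last two columns are used below.
\[
\begin{array}{c|rrrrrr|c|c}
v_j&1&X^2&X^4&X^2Y^2&X^6&X^4Y^2&\text{interval}&384\,g_j'\geq\\\hline
(0,0)&1&0&0&0&0&0&[-0.18,0.10]&36\\
(1,0)&4&2&2&0&2&0&[-0.58,0.42]&4\\
(1,1)&4&4&4&4&4&4&[-0.75,0.59]&3\\
(2,0)&4&8&32&0&128&0&[-0.98,0.82]&1.7\\
(2,1)&8&20&68&32&260&80&[-1.08,0.92]&1.4\\
(3,0)&4&18&162&0&1458&0&[-1.38,1.22]&0.5
\end{array}
\]
Take $\omega_{kj}=g_j^{(k)}(0)$ from \eqref{eq:table}. On the monomials of degree at most $k+2$, its moments are
\[
(1,1),\quad(1,1),\quad(0,1,3,1),\quad(0,0,3,1),\quad(0,0,0,0,15,3)
\]
for $k=0,1,2,3,4$. These are the values of
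\[
\ell_0=\ell_1=1+\tfrac12\nabla^2,\quad \ell_2=\tfrac12\nabla^2+\tfrac18(\nabla^2)^2,\quad \ell_3=\tfrac18(\nabla^2)^2,\quad \ell_4=\tfrac1{48}(\nabla^2)^3
\]
at $v=0$. Lemma \ref{le:moments} gives \eqref{eq:exact}.

For $|h|\leq0.1$ and $|u|\leq0.4$, the number $y_j=h+u\cdot v_j-|u|^2/2$ lies in the interval shown in the table. The stated lower bound for the cubic $384\,g_j'$ follows by evaluating it at the endpoints and at its critical points. At the left endpoints, the values of $384\,g_j$ exceed $41$, $20$, $17$, $0.2$, $1.8$ and $0.2$ respectively. Hence $g_j'>0$ and $g_j>0$ on these intervals. \qed

\section{Proof of Theorem \ref{th:mach}}\label{app:mach}

The polynomials $P_n$ converge to $e^h$ locally uniformly with all their derivatives. For large $n$, they therefore define pressure laws $P_n\circ(P_n')^{-1}$ near the densities of $K$, and these laws converge as stated. We can fix a ball $Z$ in the variables $(a,u)$ that contains the image of a neighbourhood of $K$ for all large $n$. Let
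\[
Y=1+\sup_Z\Big(|a|+\sum_\alpha|u^\alpha|\Big),\qquad B=[-1,1]^d,
\]
and let $\gamma$ be the standard Gaussian density.

\smallskip
\textbf{Definition of the weights.} For $R\geq1$, take $\mathcal V=\lambda\Z^d\cap[-R,R]^d$. We apply Lemma \ref{le:moments} with $r=3$ and
\[
\omega_{kj}=\lambda^d\big(\gamma(v_j)+\mathbf 1_B(v_j)\,\kappa_k^\lambda(v_j)\big),\qquad0\leq k\leq2n+1,
\]
where $\kappa_k^\lambda$ is a polynomial of degree at most $k+3$. Condition \eqref{eq:cond} is a square linear system for $\kappa_k^\lambda$. For fixed $n$ and $R$, its matrix tends as $\lambda\to0$ to the Gram matrix of the monomials on $B$. For small $\lambda$ it therefore has a unique solution. This solution tends to the polynomial $\kappa_k$ of degree at most $k+3$ defined by
\[
\int_B\kappa_k\,v^\alpha=\ell_k(v^\alpha)-\int_{[-R,R]^d}\gamma\,v^\alpha,\qquad|\alpha|\leq k+3 .
\]

\smallskip
\textbf{Size of the correction.} If $k<n$, then $\ell_k(v^\alpha)=\int_{\R^d}\gamma\,v^\alpha$. If $k\geq n$, then $\ell_k(v^\alpha)$ is either this number or zero. The right side above is thus bounded in absolute value by
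\[
\varepsilon_k=\int_{A_k}(1+|v|)^{k+3}\gamma,\qquad
A_k=\begin{cases}\{|v|>R\}&\text{if }k<n,\\ \R^d&\text{if }k\geq n.\end{cases}
\]
Expand $\kappa_k$ in products of Legendre polynomials. The Legendre polynomial of degree $i$ is bounded by $1$ on $[-1,1]$, and its squared norm is $2/(2i+1)$. By the three-term recurrence, the absolute values of its coefficients sum to at most $3^i$. It follows that $\sup_B|\kappa_k|\leq C_0^{k+1}\varepsilon_k$, with $C_0$ depending only on $d$.

For $l\in\{0,1\}$, $v\in B$ and $|y|\leq Y$, we obtain
\begin{equation}\label{eq:corr}
\Big|\partial_y^l\sum_{k\leq2n+1}\kappa_k(v)\frac{y^k}{k!}\Big|\leq\sum_{k\geq l}C_0^{k+1}\varepsilon_k\frac{Y^{k-l}}{(k-l)!}.
\end{equation}
If every $A_k$ is replaced by $\R^d$, the series still converges, because
\[
\int_{\R^d}(1+|v|)^4e^{C_0Y(1+|v|)}\gamma<\infty .
\]
Each $\varepsilon_k$ tends to zero as $R,n\to\infty$. By dominated convergence, so does the right side of \eqref{eq:corr}.

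\smallskip
\textbf{Choice of the parameters.} Fix $R$ so that the right side of \eqref{eq:corr} is less than $\frac14e^{-Y}\min_B\gamma$ for all large $n$. Take $n$ so large that, in addition, $P_{2n}(y)$ and $P_{2n+1}(y)$ exceed $\frac12e^y$ for $|y|\leq RY$. Finally, take $\lambda$ small. We have
\[
\lambda^{-d}g_j(y)=\gamma(v_j)P_{2n+1}(y)+\mathbf 1_B(v_j)\sum_k\kappa_k^\lambda(v_j)\frac{y^k}{k!}.
\]
If $v_j\in B$, then $|y_j|\leq Y$ on $Z$, and $g_j$ and $g_j'$ are positive on $[-Y,Y]$ by \eqref{eq:corr}. Otherwise, $|y_j|\leq RY$ on $Z$, and they are positive on $[-RY,RY]$ because there is no correction. Lemma \ref{le:moments} completes the proof. \qed

\section{Proof of Lemma \ref{le:relative}}\label{app:relative}

Write
\[
f^*=\C(f)=f+\delta,\qquad F^*=\C(F)=F+D,\qquad e=f-F,\qquad e^*=f^*-F^* .
\]
Then $e^*-e=\delta-D\in N$. Since $\C$ is smooth and fixes the equilibria, $|D|\leq C\Delta$.

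\smallskip
\textbf{Case 1: the implicit relaxation.} Fix $j$ and omit it. Let $z=z(f,f^*)$ and $Z=z(F,F^*)$. Let $Z_1$ and $Z_2$ be the partial derivatives of $z$ at $(F,F^*)$. Differentiating $(F^*-F)Z=H(F^*)-H(F)$ gives
\[
DZ_1=Z-H'(F),\qquad DZ_2=H'(F^*)-Z .
\]
Therefore
\begin{align*}
H(f^*|F^*)-H(f|F)&=z\delta-ZD-H'(F^*)e^*+H'(F)e\\
&=(z-Z)(\delta-D)+D\,(z-Z-Z_1e-Z_2e^*).
\end{align*}
The last parenthesis is a Taylor remainder. It is bounded by $C(|e|^2+|e^*|^2)$ because $H'''$ is bounded.

We now sum over $j$. Let $\mathcal B_f$ and $\mathcal B_F$ be the forms $(\bsig\,\cdot,\cdot)_w$ on $N$ at the states of $f$ and $F$. The weights are Lipschitz functions of the state and stay in a compact set, so $|\mathcal B_f-\mathcal B_F|\leq C|e|$. Use \eqref{eq:implicit} for $f$ and for $F$, with $\delta'=\delta-D$:
\begin{align*}
\sum_j(z_j-Z_j)(\delta_j-D_j)&=-\mathcal B_f(\delta-D,\delta-D)+(\mathcal B_F-\mathcal B_f)(D,\delta-D)\\
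&\leq C|D|\,|e|\,(|e|+|e^*|).
\end{align*}
Here $Z_j$ stands for $z_j(F_j,F_j^*)$. Hence
\[
H(f^*|F^*)\leq H(f|F)+C\Delta\big(|e|^2+|e^*|^2\big).
\]
The relative entropy is comparable to the squared distance. For small $\Delta$, the term in $e^*$ is thus absorbed by the left side, which gives \eqref{eq:relative}.

\smallskip
\textbf{Case 2: the explicit relaxation.} The four vectors $f,F,f^*,F^*$ are within $\Oo(\Delta)$ of $\feq(U)$. With $w=w(U)$, Taylor's formula gives $e^*=L_Ue+\Oo(\Delta|e|)$ and
\[
H(f|F)=\tfrac12|e|_w^2\,(1+\Oo(\Delta)),\qquad H(f^*|F^*)=\tfrac12|e^*|_w^2\,(1+\Oo(\Delta)).
\]
We conclude by Theorem \ref{th:stab}(ii). \qed

\section{Proof of Theorem \ref{th:conv}}\label{app:conv}

We combine the relative entropy method \cite{Daf} with an approximate solution in the manner of Strang \cite{Strang}. For a smooth function $F(x,t)$, define the residual
\[
\mathcal R_j=F_j(x+v_j\Delta,t+\Delta)-\C_j(F(x,t)).
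\]
Let $\dtj=\partial_t+v_j\cdot\nabla$. In Steps 1 and 2, the symbols $\Oo$ also hold for derivatives.

\smallskip
\textbf{Step 1: a residual of order three.} Write $\dtj=(\partial_t+u\cdot\nabla)+\xi_j\cdot\nabla$. By \eqref{eq:NS},
\[
(\partial_t+u\cdot\nabla)h=-c^2\dv u,\qquad(\partial_t+u\cdot\nabla)u+\nabla h=\Delta\,\rho^{-1}\dv\tau .
\]
Together with \eqref{eq:dfeq}, this gives
\[
\dtj\feq_j=\theta_j+\Delta\,\rho^{-1}w_j\,\xi_j\cdot\dv\tau .
\]
Let $F=\feq(U)+\Delta F^1+\Delta^2F^2$, with $F^1=-(\bsig+\frac12)\theta$ and with $F^2\in N$ to be chosen. Taylor's formula gives
\begin{gather*}
F_j(x+v_j\Delta,t+\Delta)-F_j(x,t)=\Delta\theta_j+\Delta^2G_j+\Oo(\Delta^3),\\
G_j=\rho^{-1}w_j\,\xi_j\cdot\dv\tau-\dtj(\bsig\theta)_j .
\end{gather*}
By \eqref{eq:wmom}, the first term of $G$ has the state $(0,\dv\tau)$. Since $\bsig\theta\in N$, we have $\sum_jv_j\otimes v_j(\bsig\theta)_j=\tau$. So the vector $(\dtj(\bsig\theta)_j)_j$ has the same state, and $G\in N$.

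On the other hand, $L_U=I-\bs$ on $N$ and $-\bs F^1=\theta$. Hence
\[
\C(F)-F=\Delta\theta+\Delta^2(J-\bs F^2)+\Oo(\Delta^3),\qquad J=\tfrac12\C''(\feq(U))[F^1,F^1].
\]
The vector $J$ lies in $N$ because $\C$ preserves the state. The choice $F^2=(\bsig+\frac12)(J-G)$ gives $\mathcal R=\Oo(\Delta^3)$ and $F=\fce+\Oo(\Delta^2)$.

\smallskip
\textbf{Step 2: residuals of higher order.} Suppose that $F=\fce+\Oo(\Delta^2)$ and $\mathcal R=\Delta^m\mathcal R^m$, with $m\geq3$ and $\mathcal R^m=\Oo(1)$. We have $\C'(F)=L_U+\Delta L'$, where $L'=\Oo(1)$ takes its values in $N$. Replace $F$ by
\[
F+\Delta^{m-1}X+\Delta^m\widetilde X,\qquad X=\partial_U\feq(U)\,W,\quad\widetilde X\in N .
\]
Since $L_UX=X$ and $2m-2\geq m+1$, the new residual is
\[
\Delta^m\big(\mathcal R^m_j+\dtj X_j-(L'X)_j+(\bs\widetilde X)_j\big)+\Oo(\Delta^{m+1}).
\]
The state of the vector in parentheses vanishes if
\[
\partial_tW+\sum_\alpha\partial_\alpha\big(\mathcal A_\alpha(U)W\big)=-\sum_j(1,v_j)\mathcal R^m_j,
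\]
where the $\mathcal A_\alpha$ are the Jacobians of the Euler fluxes. This is a linear symmetrizable hyperbolic system with smooth coefficients. Its solution with $W(0)=0$ is $\Oo(1)$, by the usual energy estimates. We then choose $\widetilde X\in N$ to cancel the whole vector, which is possible because $\bs^{-1}=\bsig+\frac12$ is bounded.

Each iteration shortens the time interval by $\Delta$. For every fixed $m$ and small $\Delta$, we thus obtain $F=\fce+\Oo(\Delta^2)$ on $[0,T]$ with $\mathcal R=\Oo(\Delta^m)$. The state of $F(0)$ is $U(0)$.

\smallskip
\textbf{Step 3: the error estimate.} Let $\mathcal H(t)=\Delta x^d\sum_xH\big(f(x,t)\,|\,F(x,t)\big)$. Since $H$ is a sum over $j$, we may shift each component separately. By \eqref{eq:scheme},
\[
\mathcal H(t+\Delta)=\Delta x^d\sum_xH\big(\C(f)\,|\,\C(F)+\mathcal R\big).
\]
We have $|\partial_\beta H_j(\alpha|\beta)|=H_j''(\beta)\,|\alpha-\beta|$. By Young's inequality,
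\[
H\big(\C(f)\,|\,\C(F)+\mathcal R\big)\leq(1+C\Delta)\,H\big(\C(f)\,|\,\C(F)\big)+C|\mathcal R|^2/\Delta .
\]
Whenever Lemma \ref{le:relative} applies at every node, it follows that
\[
\mathcal H(t+\Delta)\leq(1+C\Delta)\mathcal H(t)+C\Delta^{2m-1}.
\]
The discrete Gronwall lemma then gives
\begin{equation}\label{eq:final}
\|f(t)-F(t)\|\leq C\big(\|f(0)-F(0)\|+\Delta^{m-1}\big).
\end{equation}

For the implicit relaxation, the lemma applies with no condition on $f$. Taking $m=3$ proves (i).

For the explicit relaxation, take $m\geq3+d/2$ and $f(0)=F(0)$. Suppose that $|f-F|\leq\Delta$ at all nodes before the time $t$. Then \eqref{eq:final} holds at the time $t$, and
\[
\max_x|f(x,t)-F(x,t)|\leq\Delta x^{-d/2}\|f(t)-F(t)\|\leq C\Delta^2 .
\]
This is at most $\Delta$ when $\Delta$ is small. Induction on $t$ proves (ii). \qed

\end{document}
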